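\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\Dein}{\Delta^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}}
\newcommand{\comm}[1]{\medskip\noindent\textit{#1}}

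\begin{document}

\title[Blowup for the Keller-Segel-Navier-Stokes system]
{A short proof of finite-time blowup for the three-dimensional
Keller-Segel-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhou proved that the $3D$ Keller-Segel-Navier-Stokes system with
buoyancy has asymptotically self-similar blowup solutions with prescribed
smooth initial velocity and non-negative, compactly supported initial density.
We give a short, self-contained proof of their theorem. We solve the equations
for the density and the vorticity for a short time, rescale, and iterate. At
the self-similar profile, the derivative of this map is a strict contraction
plus a compact operator. The Laurent series of its resolvent and one fixed
point argument then produce the solution together with its localized initial
data. No unbounded linearized operator, eigenfunction, bootstrap or
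topological argument is used.
\end{abstract}

\maketitle

\section{Introduction}

Cells that diffuse, and that climb the gradient of a signal which they
produce themselves, are commonly modelled by the Keller-Segel equation
\begin{equation}\tag{KS}\label{KS}
\pa_t\rho=\Delta\rho-\na\cdot(\rho\na c),\qquad -\Delta c=\rho,
\end{equation}
for the density $\rho$ and the signal $c$. If the cells are suspended in a
viscous fluid, the fluid carries them and is in turn driven by their weight.
On $\RR^3$ this leads to the Keller-Segel-Navier-Stokes system
\begin{equation}\tag{KS-NS}\label{KSNS}
\begin{cases}
\pa_t\rho+u\cdot\na\rho=\Delta\rho-\na\cdot(\rho\na c),\\
-\Delta c=\rho,\\
\pa_tu+u\cdot\na u=\Delta u-\na\pi-\rho e_3,\\
\na\cdot u=0,
\end{cases}
\end{equation}
with velocity $u$, pressure $\pi$ and $e_3=(0,0,1)$.

\subsection{Background}

\subsubsection{Singularity formation in chemotaxis}
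In the plane, the mass $8\pi$ separates global existence from blowup for
\eqref{KS}, see \cite{BDP}. In three dimensions, sufficiently concentrated
data blow up whatever their mass \cite{CPZ,Nagai}, and there are self-similar
blowup solutions \cite{BCKSV,HMV}. One of them is explicit \cite{BCKSV}:
\begin{equation}\label{profile}
\rho(t,x)=\frac1{T-t}\,Q\Big(\frac{x}{\sqrt{T-t}}\Big),\qquad
Q(y)=\frac{4(6+|y|^2)}{(2+|y|^2)^2}.
\end{equation}
Its radial stability is due to Glogi\'c and Sch\"orkhuber \cite{GS}, and its
nonradial stability to Li and Zhou \cite{LZ2}. Finite-codimensional stability
of other profiles was proved by Collot and Zhang \cite{CZ} in the radial
class, and by Li, Sun and Zhang \cite{LSZ} without symmetry.

\subsubsection{The effect of the fluid}
A flow can prevent chemotactic blowup, for instance through mixing \cite{KX}
or through buoyancy in a porous medium \cite{HKY}. In the opposite direction,
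Winkler \cite{Winkler} obtained blowup in planar domains in the presence of a
given flow. For the coupled system \eqref{KSNS}, blowup was established by Li
and Zhou \cite{LZ1}. Theirs is the only proof that we know of. They point out
in \cite{LZ2} that the stability analysis given there also applies to
\eqref{KSNS}, but that analysis rests on the linear theory of \cite{LZ1} and
adds a mode stability theorem to it.

\subsection{Main result}

The purpose of this paper is to give a simpler proof of
\cite[Theorem 1.1]{LZ1}, which is contained in the following statement.

\begin{theorem}[Blowup with non-negative density and finite mass]\label{main}
Let $s\ge2$ be an integer and let $u_0\in H^\infty_\sigma(\RR^3)$. For every
sufficiently small $T>0$ there is a non-negative
$\rho_0\in C_0^\infty(\RR^3)$ such that \eqref{KSNS} has a unique smooth
solution on $[0,T)$ with initial data $(\rho_0,u_0)$, and this solution blows
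up at time $T$. More precisely,
\begin{equation}\label{form}
\rho(t,x)=\frac1{T-t}\Big[Q\Big(\frac{x}{\sqrt{T-t}}\Big)
+\ep\Big(t,\frac{x}{\sqrt{T-t}}\Big)\Big],\qquad x\in\RR^3,\ t\in[0,T),
\end{equation}
with $Q$ as in \eqref{profile} and $\lim_{t\to T^-}\|\ep(t)\|_{H^s}=0$. The
density remains non-negative, and its mass is finite and conserved.
\end{theorem}

\noindent\textit{Comments on the proof.}

\comm{1. A map in place of a flow.}
The vorticity $\omega$ scales like $\rho$, and $u$ is recovered from $\omega$
by an operator of order $-1$, just as $\na c$ is recovered from $\rho$. Hence
$(\rho,\omega)$ solves one semilinear heat equation in $H^s$, and the fluid
needs no estimates of its own. We solve this equation for a time $h$ and then
rescale by $\lambda=\sqrt{1-h}$. The resulting map $\calR$ fixes the profile
when buoyancy is absent, and each step multiplies the strength of the buoyancy
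by $\lambda$. The rescaling is a strict contraction of $H^s$ \emph{however
small $h$ is}. For this reason, short-time existence and one product lemma are
all that we need to know about the equation.

\comm{2. Comparison with the original proof.}
In \cite{LZ1}, the linearized operator in self-similar coordinates is shown to
be a compact perturbation of a maximally dissipative operator, so that the
semigroup theory of \cite{MRRS} applies. The unstable modes are then put in
real Jordan form, proved to be smooth, and cut off. The nonlinear problem is
closed by a bootstrap on four quantities, with energy estimates for the fluid
and for the top derivative of the density, and by Brouwer's theorem.

Here the linearization is a bounded operator. Its resolvent exists on some
circle $|z|=\theta<1$, and the Laurent coefficients on that circle solve the
linearized problem (Proposition \ref{linear}). We never split the space into
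stable and unstable parts. The required correction of the initial density is
given by a compact operator. We can therefore take it in a finite-dimensional
space of test functions, at the cost of an error that is absorbed in the same
contraction as the nonlinearity (Proposition \ref{trajectory}).

\comm{3. Origin of the ideas.}
From \cite{LZ1} we take the plan of perturbing \eqref{profile} in $H^s$
without counting its instabilities, the observation that the fluid coupling is
subcritical, and the use of corrections with fixed compact support to keep the
density non-negative. Iterating ``solve, then rescale'' is the renormalization
group method of Bricmont, Kupiainen and Lin \cite{BKL}; see \cite{BK} for
blowup. Invariant manifolds for the rescaled vorticity equation were used by
Gallay and Wayne \cite{GW} to study long-time behavior. Viewing the linearized
evolution, rather than its generator, as a compact perturbation of the free
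one follows Jia and \v{S}ver\'ak \cite{JS}. Glogi\'c, Kistner and
Sch\"orkhuber \cite{GKS} recently used this view to shorten the linear theory
of a parabolic blowup problem. The contraction in a space of sequences is a
form of the Lyapunov-Perron method, as in Irwin \cite{Irwin}. For the use of
that method and of the analytic Fredholm theorem in blowup problems, see
Donninger's survey \cite{Don}. None of the results of these papers is used
below.

\comm{4. Scope.}
The argument also shows that a single $\rho_0$ works for all $s$ (Remark
\ref{alls}). Like that of \cite{LZ1}, it does not count the unstable
directions. The growth rates of $u$ and $\na\pi$ found in
\cite[Appendix B]{LZ1} are not part of the theorem, and we do not revisit
them.

\subsection{Structure of the paper}
Section \ref{sec:linear} defines the renormalization map and solves its
linearization. Section \ref{sec:nonlinear} constructs a decaying trajectory
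and proves Theorem \ref{main}. The routine local theory is proved in Appendix
\ref{app}.

\subsection{Notations}
For scalar or vector functions on $\RR^3$ and $m\in\RR$, we set
$\|f\|_{H^m}=\|\la\xi\ra^m\hat f\|_{L^2}$, where
$\la\xi\ra=(1+|\xi|^2)^{1/2}$, and $H^\infty=\bigcap_mH^m$. The subscript
$\sigma$ marks divergence-free fields, $\PP$ is the Leray projection, and
$C_0^\infty$ is the space of smooth compactly supported functions. The
operator $\na\Dein$ has symbol $-i\xi/|\xi|^2$. A \emph{smooth solution} of
\eqref{KSNS} on $[0,T)$ is a solution with $\na c=-\na\Dein\rho$ and
$(\rho,u)\in C^\infty([0,T);H^m\times H^m_\sigma)$ for all $m$. We fix
$\chi\in C_0^\infty$ with $0\le\chi\le1$ and $\chi(x)=1$ for $|x|\le1$.

The integer $s\ge2$ is fixed throughout, and constants $C$ may depend on it.
We write
\[
X=H^s(\RR^3;\RR)\times H^s(\RR^3;\RR^3),\qquad
Y=H^s(\RR^3;\RR)\times\{0\},\qquad W=(Q,0).
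\]
A norm without subscript is the Hilbert norm of $X$ or an operator norm. We
will use the heat kernel bound
\begin{equation}\label{heat}
\|e^{t\Delta}f\|_{H^{m+k}}\le C_k\,t^{-k/2}\|f\|_{H^m},
\qquad 0<t\le1,\quad k\in[0,\infty).
\end{equation}

\section{Linear theory of the renormalization map}\label{sec:linear}

\subsection{Vorticity formulation and renormalization}
For $w=(\rho,\omega)$ and $w'=(\rho',\omega')$ in $X$, define
\begin{gather*}
u[w]=-\na\times\Dein\omega,\qquad b[w]=u[w]-\na\Dein\rho,\\
B(w,w')=\big(-\na\cdot(\rho'\,b[w]),\ \na\times(u[w]\times\omega')\big),
\qquad Lw=\big(0,\,-\na\times(\rho e_3)\big).
\end{gather*}
Let $(\rho,u)$ be a smooth solution of \eqref{KSNS} and let
$w=(\rho,\omega)$ with $\omega=\na\times u$. Then $u=u[w]$ and
$u\cdot\na u=\frac12\na|u|^2-u\times\omega$. Thus $w$ solves the case
$\kappa=1$ of
\begin{equation}\label{E}
\pa_tw=\Delta w+B(w,w)+\kappa Lw .
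\end{equation}

\begin{lemma}[Products]\label{product}
Let $m\in[2,\infty)$ and $f,g\in H^m$.
\begin{enumerate}
\item The functions $g$ and $\na\Dein g$ are continuous, tend to $0$ at
infinity, and are bounded by $C\|g\|_{H^2}$.
\item $\|f\,\na\Dein g\|_{H^m}\le C_m\|f\|_{H^m}\|g\|_{H^m}$.
\item If $g_j\rightharpoonup0$ weakly in $H^m$, then $f\,\na\Dein g_j\to0$
and $g_j\,\na\Dein f\to0$ strongly in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\la\xi\ra^{-2}$ and $|\xi|^{-1}\la\xi\ra^{-2}$ lie in $L^2(\RR^3)$, so
\[
\|\hat g\|_{L^1}+\big\||\xi|^{-1}\hat g\big\|_{L^1}\le C\|g\|_{H^2}.
\]
This gives (1). It also gives (2), because
$\la\xi\ra^m\le C_m(\la\xi-\eta\ra^m+|\eta|^m)$ and Young's inequality yield
\[
\|f\,\na\Dein g\|_{H^m}\le C_m\Big(\|f\|_{H^m}\big\||\xi|^{-1}\hat g\big\|_{L^1}
+\|\hat f\|_{L^1}\big\||\xi|^{m-1}\hat g\big\|_{L^2}\Big).
\]
By (1), the values of $g$ and $\na\Dein g$ at a point are bounded linear
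functionals of $g$. So in (3), $g_j$ and $\na\Dein g_j$ are uniformly bounded
and tend to $0$ pointwise. Dominated convergence gives the first limit in
$L^2(\RR^3)$, and the second in $L^2(\{|x|\le R\})$ for each $R$. On
$\{|x|>R\}$, the $L^2$ norm of $g_j\na\Dein f$ is at most
$C\sup_{|x|>R}|\na\Dein f|$ uniformly in $j$, and this tends to $0$ as
$R\to\infty$.
\end{proof}

Each component of $B(w,w')$ is a linear combination of first derivatives of
products $f\,\pa_i\Dein g$, where $f$ is a component of $w'$ and $g$ is a
component of $w$. Hence, for $m\ge2$,
\begin{equation}\label{bilinear}
\|B(w,w')\|_{H^{m-1}}\le C_m\|w\|_{H^m}\|w'\|_{H^m},\qquad
\|Lw\|_{H^{m-1}}\le\|w\|_{H^m}.
\end{equation}
By a \emph{solution} of \eqref{E} on an interval $I$ starting at $0$ we mean a
solution in $C(I;X)\cap C^1(I;H^{s-2})$. Equivalently, $w\in C(I;X)$ and
\begin{equation}\label{duhamel}
w(t)=e^{t\Delta}w(0)
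+\int_0^te^{(t-t')\Delta}\big(B(w,w)+\kappa Lw\big)(t')\,dt'.
\end{equation}
The following standard facts are proved in Appendix \ref{app}.

\begin{proposition}[Local theory]\label{local}
\leavevmode
\begin{enumerate}
\item There is $h\in(0,1)$ such that, for $\|v\|<1$ and $|\kappa|<1$, equation
\eqref{E} has a solution $w_{v,\kappa}$ on $[0,h]$ with initial value $W+v$.
The map $(v,\kappa)\mapsto w_{v,\kappa}\in C([0,h];X)$ is $C^1$, and
\begin{equation}\label{lip}
\sup_{0\le t\le h}\|w_{v,\kappa}(t)-w_{0,0}(t)\|\le C(\|v\|+|\kappa|).
\end{equation}
\item For any $\kappa$, a solution of \eqref{E} is determined by its initial
value.
\item For any $\kappa$, a solution $w=(\rho,\omega)$ on $[0,T)$, $T\le1$, with
$w(0)\in H^\infty$ belongs to $C^\infty([0,T);H^m)$ for all $m$. If in
addition $0\le\rho(0)\in L^1$, then $\rho(t)\ge0$ and
$\int\rho(t)=\int\rho(0)$ for all $t<T$.
\end{enumerate}
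\end{proposition}

For $\mu>0$ let $S_\mu f=\mu^2f(\mu\,\cdot)$. Then $S_\mu S_\nu=S_{\mu\nu}$,
and
\[
\Delta S_\mu=\mu^2S_\mu\Delta,\qquad
B(S_\mu w,S_\mu w)=\mu^2S_\mu B(w,w),\qquad LS_\mu=\mu S_\mu L .
\]
Consequently,
\begin{equation}\label{scaling}
\begin{gathered}
\text{if $w$ solves \eqref{E} with parameter $\kappa$,}\\
\text{then $t\mapsto S_\mu w(\mu^2t)$ solves it with parameter $\mu\kappa$.}
\end{gathered}
\end{equation}
Moreover $\|S_\mu f\|_{H^s}^2=\mu\int\la\mu\xi\ra^{2s}|\hat f|^2\,d\xi$, so
\begin{equation}\label{contraction}
\|S_\mu\|\le\sqrt\mu\qquad\text{for }0<\mu\le1.
\end{equation}

Let us verify that \eqref{profile} is a solution. Since
$|\pa^\alpha Q|\le C_\alpha\la y\ra^{-2-|\alpha|}$, both $Q$ and $y\cdot\na Q$
are in $H^\infty$. Put $q=2+|y|^2$ and $V=4y/q$. The field $V$ is a gradient,
vanishes at infinity and has divergence $Q$. Hence $V=\na\Dein Q$ by
Liouville's theorem. We compute
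\[
\na Q+QV=\frac{-8(10+|y|^2)+16(6+|y|^2)}{q^3}\,y=\frac{8y}{q^2}
=\frac12\,(V+y\cdot\na V).
\]
The divergence of this identity is
$\Delta Q+\na\cdot(Q\na\Dein Q)=Q+\frac12y\cdot\na Q$. It says that
$S_{1/\sqrt{1-t}}W$ solves \eqref{E} with $\kappa=0$. By uniqueness,
\begin{equation}\label{selfsimilar}
S_{\sqrt{1-t}}\,w_{0,0}(t)=W,\qquad 0\le t\le h.
\end{equation}

We now set $\lambda=\sqrt{1-h}\in(0,1)$ and define the \emph{renormalization
map}
\begin{equation}\label{R}
\calR(v,\kappa)=S_\lambda w_{v,\kappa}(h)-W,\qquad \|v\|<1,\quad|\kappa|<1.
\end{equation}
It is a $C^1$ map into $X$. By \eqref{selfsimilar} and \eqref{lip},
$\calR(0,0)=0$ and $\|\calR(0,\kappa)\|\le C|\kappa|$.

\subsection{The linearized map as a perturbed contraction}
Let
\[
A=D_v\calR(0,0),\qquad A_0=S_\lambda e^{h\Delta}.
\]
The operator $A_0$ preserves $Y$, and $\|A_0\|\le\sqrt\lambda$ by
\eqref{contraction}.

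\begin{lemma}[Compactness]\label{compact}
The operator $K=A-A_0$ is compact on $X$, and its range lies in $Y$.
\end{lemma}

\begin{proof}
Write $\bar w=w_{0,0}$, and let $\zeta\in C([0,h];X)$ be the derivative of the
solution map at $(0,0)$ in the direction $(v,0)$. It depends linearly and
boundedly on $v$, and $Av=S_\lambda\zeta(h)$. Differentiating \eqref{duhamel}
gives
\[
Kv=S_\lambda\int_0^he^{(h-t)\Delta}
\big[B(\bar w,\zeta)+B(\zeta,\bar w)\big](t)\,dt.
\]
The vorticity of $\bar w$ vanishes, and so does $u[\bar w]$. Hence the second
component of the bracket is zero, and $Kv\in Y$.

Let $v_j\rightharpoonup0$ in $X$. The corresponding $\zeta_j$ are bounded in
$C([0,h];X)$, and $\zeta_j(t)\rightharpoonup0$ for each $t$. By Lemma
\ref{product}(3), the bracket tends to $0$ in $H^{-1}$ for each $t$. By
\eqref{heat}, the integrand then tends to $0$ in $X$ for each $t<h$. Its norm
is at most $C(h-t)^{-1/2}$ by \eqref{heat} and \eqref{bilinear}, so
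$\|Kv_j\|\to0$ by dominated convergence. As $X$ is a Hilbert space, $K$ is
compact.
\end{proof}

\subsection{Decaying solutions of the linearized problem}
We use the analytic Fredholm theorem \cite[Theorem VI.14]{RS} in the following
form. \emph{Let $z\mapsto M(z)$ be a holomorphic family of compact operators
on a complex Hilbert space, defined on a connected open set
$\Omega\subset\CC$. If $I-M(z)$ is invertible for one $z\in\Omega$, then it is
invertible outside a set with no accumulation point in $\Omega$.}

For $\theta\in(0,1)$, let $\calX_\theta$ be the Banach space of sequences
$g=(g_n)_{n\ge0}$ in $X$ with
\[
\|g\|_\theta=\sup_{n\ge0}\theta^{-n}\|g_n\|<\infty .
\]

\begin{proposition}[Linear solvability]\label{linear}
There are $\theta\in(\sqrt\lambda,1)$, a bounded linear operator
$\calG:\calX_\theta\to\calX_\theta$ and a compact linear operator
$\calK:\calX_\theta\to Y$ such that, for every $g\in\calX_\theta$, the
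sequence $v=\calG g$ satisfies
\begin{equation}\label{recursion}
v_0=g_0+\calK g,\qquad v_{n+1}=Av_n+g_{n+1}\quad(n\ge0).
\end{equation}
\end{proposition}

\begin{proof}
We complexify $X$ and $Y$. For $|z|>\sqrt\lambda$, the operator
$J(z)=(z-A_0)^{-1}=\sum_{n\ge0}z^{-n-1}A_0^n$ preserves $Y$, and
\[
z-A=(z-A_0)\big(I-J(z)K\big).
\]
The last factor is invertible for large $|z|$. By Lemma \ref{compact} and the
analytic Fredholm theorem, it is invertible for all but countably many $z$
with $|z|>\sqrt\lambda$. Choose $\theta\in(\sqrt\lambda,1)$ so that the circle
$|z|=\theta$ avoids these points. Then $(z-A)^{-1}$ is holomorphic on an
annulus around this circle, so it has an absolutely convergent Laurent series
there:
\begin{equation}\label{laurent}
(z-A)^{-1}=\sum_{n\in\ZZ}z^{-n-1}G_n,\qquad
\Gamma:=\sum_{n\in\ZZ}\theta^{-n}\|G_n\|<\infty .
\end{equation}
Here $G_n=\frac1{2\pi i}\oint_{|z|=\theta}z^n(z-A)^{-1}dz$. Since $A$ is real,
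the symmetry $z\mapsto\bar z$ shows that $G_n$ maps real functions to real
functions. Comparing coefficients in $(z-A)(z-A)^{-1}=I$, we find
\begin{equation}\label{green}
G_n-AG_{n-1}=\delta_{n0}\,I,\qquad n\in\ZZ .
\end{equation}
Furthermore, $(z-A)^{-1}-J(z)=J(z)K(z-A)^{-1}$ is compact with range in $Y$,
and its Laurent coefficients inherit these properties. Among them are $G_0-I$
and $G_{-j}$ for $j\ge1$.

Now define
\[
(\calG g)_n=\sum_{j\ge0}G_{n-j}\,g_j,\qquad
\calK g=(G_0-I)g_0+\sum_{j\ge1}G_{-j}\,g_j .
\]
By \eqref{laurent}, $\|\calG\|\le\Gamma$, and the series for $\calK$ converges
in operator norm. Each of its terms is a compact operator from $\calX_\theta$
to $Y$, hence so is $\calK$. The first identity in \eqref{recursion} holds by
definition, and the second follows from \eqref{green}.
\end{proof}

\section{Existence of a stable trajectory}\label{sec:nonlinear}

\subsection{The fixed point argument}
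We show that every small perturbation of $W$ starts a decaying trajectory
after a suitable test function is added to its density.

\begin{proposition}[Stable trajectory]\label{trajectory}
There are a finite-dimensional subspace $F\subset C_0^\infty\times\{0\}$ of
$Y$ and constants $\delta,C>0$ with the following property. If $a\in X$ and
$\kappa\in\RR$ satisfy $\|a\|+|\kappa|\le\delta$, then there is a sequence
$(v_n)_{n\ge0}$ in the open unit ball of $X$ such that
\begin{equation}\label{orbit}
v_0-a\in F,\qquad v_{n+1}=\calR(v_n,\lambda^n\kappa),\qquad
\|v_n\|\le C(\|a\|+|\kappa|)\,\theta^n .
\end{equation}
\end{proposition}

\begin{proof}
The operator $\calK$ is compact, and $C_0^\infty\times\{0\}$ is dense in $Y$.
So the image under $\calK$ of the unit ball is covered by finitely many balls
of radius $\frac12$ with centers in $C_0^\infty\times\{0\}$. Let $F$ be the
span of these centers, and let $P_F$ be the orthogonal projection onto $F$.
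Then
\begin{equation}\label{half}
\|(I-P_F)\calK\|\le\tfrac12 .
\end{equation}

The map $N(v,\kappa)=\calR(v,\kappa)-Av$ is $C^1$, and $D_vN(0,0)=0$. Hence
there is $r\in(0,1)$ such that
\begin{equation}\label{N}
\|N(v,\kappa)-N(v',\kappa)\|\le\frac{\theta}{2\Gamma}\,\|v-v'\|
\qquad\text{if }\|v\|,\|v'\|,|\kappa|\le r .
\end{equation}
Let $|\kappa|\le r$. On the ball $\|g\|_\theta\le r/\Gamma$, where
$\|\calG g\|_\theta\le r$, define a map $\Phi$ by
\[
\Phi(g)_0=a-(I-P_F)\calK g,\qquad
\Phi(g)_{n+1}=N\big((\calG g)_n,\lambda^n\kappa\big)\quad(n\ge0).
\]
By \eqref{half}, \eqref{N} and $\|\calG\|\le\Gamma$, we have
$\|\Phi(g)-\Phi(g')\|_\theta\le\frac12\|g-g'\|_\theta$. Since
$\|N(0,\lambda^n\kappa)\|\le C\lambda^n|\kappa|$ and $\lambda<\theta$, we also
have $\|\Phi(0)\|_\theta\le C(\|a\|+|\kappa|)$. For small $\delta$ this is at
most $r/(2\Gamma)$, so $\Phi$ is a contraction of the ball into itself. Its
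fixed point satisfies $\|g\|_\theta\le2\|\Phi(0)\|_\theta$.

The sequence $v=\calG g$ obeys the bound in \eqref{orbit}, and
\eqref{recursion} becomes
\[
v_0=a+P_F\calK g,\qquad
v_{n+1}=Av_n+N(v_n,\lambda^n\kappa)=\calR(v_n,\lambda^n\kappa).\qedhere
\]
\end{proof}

\subsection{The blowup solution with finite mass}

\begin{proof}[Proof of Theorem \ref{main}]
Write $T=\mu^2$, with $\mu\in(0,1)$ small.

\step{Step 1. Initial data.}
Let $\omega_0=\na\times u_0$ and
\[
a_\mu=\big((\chi(\mu\,\cdot)-1)Q,\ S_\mu\omega_0\big).
\]
Then $\|a_\mu\|\to0$ as $\mu\to0$, by \eqref{contraction} and because
$Q\in H^s$. For small $\mu$, Proposition \ref{trajectory} with
$(a,\kappa)=(a_\mu,\mu)$ gives a sequence $(v_n)$ with
$v_0-a_\mu=(\varphi_\mu,0)\in F$. Thus
\[
W+v_0=S_\mu(\rho_0,\omega_0),\qquad\text{where}\quad
\rho_0:=S_{1/\mu}\big(\chi(\mu\,\cdot)Q+\varphi_\mu\big)\in C_0^\infty .
\]
The space $F$ is finite-dimensional and independent of $\mu$, so all
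$\varphi_\mu$ are supported in one ball $\{|y|\le R\}$. Moreover
$\|\varphi_\mu\|_{L^\infty}\le C(\|a_\mu\|+\mu)\to0$. Since $Q$ has a positive
minimum on this ball, for small $\mu$ we have both $\chi(\mu\,\cdot)=1$ and
$|\varphi_\mu|\le Q$ there. Hence $\rho_0\ge0$.

\step{Step 2. The solution and its asymptotics.}
Put $\mu_n=\lambda^n\mu$, $t_n=T-\mu_n^2$ and $w_n=w_{v_n,\mu_n}$. Then
$t_0=0$, $t_{n+1}=t_n+\mu_n^2h$ and $t_n\to T$. Define $w=(\rho,\omega)$ on
$[0,T)$ by
\[
w(t_n+\mu_n^2\tau)=S_{1/\mu_n}w_n(\tau),\qquad 0\le\tau\le h,\quad n\ge0.
\]
By \eqref{scaling}, each piece solves \eqref{E} with $\kappa=1$. Consecutive
pieces agree at $t_{n+1}$, because $w_{n+1}(0)=S_\lambda w_n(h)$ by \eqref{R}
and \eqref{orbit}. So $w$ is a solution on $[0,T)$ with
$w(0)=(\rho_0,\omega_0)\in H^\infty$. By Proposition \ref{local}(3), it lies
in $C^\infty([0,T);H^m)$ for all $m$, and $\rho$ is non-negative with constant
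finite mass.

For $t=t_n+\mu_n^2\tau$ we have $\sqrt{T-t}=\mu_n\sqrt{1-\tau}$. Using
\eqref{selfsimilar}, and then \eqref{contraction}, \eqref{lip} and
\eqref{orbit}, we obtain
\begin{equation}\label{convergence}
\begin{aligned}
\big\|S_{\sqrt{T-t}}\,w(t)-W\big\|
&=\big\|S_{\sqrt{1-\tau}}\big(w_n(\tau)-w_{0,0}(\tau)\big)\big\|\\
&\le C(\|v_n\|+\mu_n)\le C\theta^n .
\end{aligned}
\end{equation}
The first component of $S_{\sqrt{T-t}}\,w(t)-W$ is the function $\ep(t)$ in
\eqref{form}. Therefore $\|\ep(t)\|_{H^s}\to0$ as $t\to T^-$. In particular
$(T-t)\rho(t,0)\to Q(0)=6$, so the density blows up at time $T$.

\step{Step 3. Recovery of the velocity.}
By Lemma \ref{product}(2), the field $f=u[w]\times\omega-\rho e_3$ lies in
$C^\infty([0,T);H^m)$ for all $m$. Hence
\[
u(t):=e^{t\Delta}u_0+\int_0^te^{(t-t')\Delta}\,\PP f(t')\,dt'
\]
lies in $C^\infty([0,T);H^m_\sigma)$ for all $m$. As
$\na\times\PP f=\na\times f$, comparison with \eqref{duhamel} gives
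$\na\times u=\omega$, and therefore $u=u[w]$. It follows that
\[
\pa_tu-\Delta u=\PP(u\times\omega-\rho e_3)=-\PP(u\cdot\na u+\rho e_3).
\]
This is the fluid equation in \eqref{KSNS}, with
$\na\pi=-(I-\PP)(u\cdot\na u+\rho e_3)$. Since $b[w]=u+\na c$, the first
component of \eqref{E} is the density equation. Thus $(\rho,u)$ is a smooth
solution of \eqref{KSNS} with data $(\rho_0,u_0)$. It is the only one: for any
smooth solution, $(\rho,\na\times u)$ solves \eqref{E} and determines $u$, so
Proposition \ref{local}(2) applies.
\end{proof}

\begin{remark}\label{alls}
The same solution satisfies $\|\ep(t)\|_{H^m}\to0$ for every $m$. Indeed,
suppose that $(w_n)$ is bounded in $C([0,h];H^m)$, as it is for $m=s$. By
\eqref{heat} and \eqref{gain} below, the values $w_{n+1}(0)=S_\lambda w_n(h)$
are bounded in $H^{m+1/2}$. A second use of \eqref{gain} bounds $(w_n)$ in
$C([0,h];H^{m+1/2})$. By induction, $\ep(t)$ is bounded in every $H^m$, and
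the claim follows by interpolation with \eqref{convergence}.
\end{remark}

\appendix

\section{Local well-posedness}\label{app}

\begin{proof}[Proof of Proposition \ref{local}]
All that is needed is \eqref{heat}, \eqref{bilinear} and Lemma
\ref{product}(1).

\step{Existence and dependence on the data.}
Let $\calT(w,v,\kappa)$ be the right-hand side of \eqref{duhamel}, with $w(0)$
replaced by $W+v$. By \eqref{heat} with $k=1$ and \eqref{bilinear}, $\calT$ is
a continuous polynomial map from $C([0,h];X)\times X\times\RR$ to
$C([0,h];X)$. Let $\|v\|<1$ and $|\kappa|<1$. On the closed ball of radius
$\|W\|+2$ in $C([0,h];X)$, the integral term and its derivative in $w$ have
norm at most $C\sqrt h$. Fix $h\in(0,1)$ with $C\sqrt h\le\frac12$. Then
$\calT(\cdot,v,\kappa)$ is a $\frac12$-contraction of this ball, with a fixed
point $w_{v,\kappa}$ in its interior. Since $I-D_w\calT$ is invertible there,
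the implicit function theorem shows that $w_{v,\kappa}$ is $C^1$ in
$(v,\kappa)$. Finally, \eqref{lip} follows from
\[
\|w_{v,\kappa}-w_{0,0}\|_{C([0,h];X)}
\le2\,\|\calT(w_{0,0},v,\kappa)-\calT(w_{0,0},0,0)\|_{C([0,h];X)} .
\]

\step{Uniqueness.}
Suppose that two solutions agree at a time $t_*$. By the same estimates, the
supremum $d$ of the norm of their difference over $[t_*,t_*+\eta]$ satisfies
$d\le C\sqrt\eta\,d$, where $C$ depends on $\kappa$ and on local bounds for
the two solutions. So $d=0$ for small $\eta$. By continuity, two solutions
with the same initial value agree on their common interval.

\step{Regularity.}
Let $m\ge s$ and $T'\le1$, and let $w\in C([0,T'];H^m)$ be a solution, with
norm $M$ in this space. By \eqref{heat} with $k=\frac32$ and \eqref{bilinear},
the integral in \eqref{duhamel} belongs to $C([0,T'];H^{m+1/2})$, and
\begin{equation}\label{gain}
\|w(t)-e^{t\Delta}w(0)\|_{H^{m+1/2}}
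\le C_m(M^2+|\kappa|M)\int_0^1\tau^{-3/4}\,d\tau .
\end{equation}
If $w(0)\in H^\infty$, induction gives $w\in C([0,T'];H^m)$ for all $m$.
Smoothness in time then follows from \eqref{E} and \eqref{bilinear}.

\step{Non-negativity and mass.}
The density solves $\pa_t\rho=\Delta\rho-\na\cdot(\rho b)$, where $b=b[w]$ is
bounded on $[0,T']\times\RR^3$ for each $T'<T$. For $\rho_-=\max(-\rho,0)$ we
get
\[
\frac12\frac{d}{dt}\|\rho_-\|_{L^2}^2
=-\|\na\rho_-\|_{L^2}^2+\int\rho_-\,b\cdot\na\rho_-
\le\frac14\|b\|_{L^\infty}^2\|\rho_-\|_{L^2}^2 .
\]
Thus $\rho(0)\ge0$ implies $\rho\ge0$. Next let $\phi=e^{-\eta\la x\ra}$ with
$0<\eta<1$, so that $|\na\phi|\le\eta\phi$ and $|\Delta\phi|\le4\eta\phi$.
Then
\[
\Big|\frac{d}{dt}\int\rho\phi\Big|
=\Big|\int\rho\,(\Delta\phi+b\cdot\na\phi)\Big|
\le\eta\,(4+\|b\|_{L^\infty})\int\rho\phi .
\]
Gronwall's inequality and monotone convergence as $\eta\to0$ give
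$\int\rho(t)=\int\rho(0)$.
\end{proof}

\end{document}
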